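\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\PS}{\mathrm{PS}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title{Nevanlinna class, sharp growth and the range of the Bohr transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract:}
We study the Nevanlinna class in infinitely many variables and its counterpart for Dirichlet series.
We first show that, at every square-summable point $\zeta$ of the infinite polydisk, the point-evaluation constant of this class is comparable to $(1+\|\zeta\|_2^2)\prod_j(1-|\zeta_j|^2)^{-1}$, with absolute constants.
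We then prove that, for $1\le p<q<\infty$, dilation by $r$ satisfies a dimension-free $L^p$--$L^q$ estimate on nonnegative plurisubharmonic functions exactly when $r<\sqrt{p/q}$.
These results are applied to the Bohr embedding of Guo, Ni and Zhou.
We answer their question by showing that it is not surjective, describe its range, and extend it to an isometric algebra isomorphism onto the whole Nevanlinna class.

\section{Introduction}

We pursue three aims.
The first is to find the exact order of growth of Nevanlinna functions in infinitely many variables.
The second is to measure how much such a function improves under a dilation.
The third is to decide which of these functions are reached from Dirichlet series by the Bohr transform.

Let us fix the setting.
Write $\D$ for the open unit disk, $\T$ for the unit circle, and $m_n$ for the Haar probability measure on $\T^n$, $1\le n\le\infty$.
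The sets $\D_1^\infty=\ell^1\cap\D^\infty$ and $\D_2^\infty=\ell^2\cap\D^\infty$ are domains in $\ell^1$ and $\ell^2$.
For $F$ holomorphic on $\D_1^\infty$, put $F_{[r]}(w)=F(rw_1,r^2w_2,\ldots)$ and
$$\|F\|_0=\sup_{0<r<1}\int_{\T^\infty}\log(1+|F_{[r]}|)\,dm_\infty.$$
Guo, Ni and Zhou \cite{GNZ} defined the Nevanlinna class $N(\D_1^\infty)$ by the condition $\|F\|_0<\infty$, and the Smirnov class $N_*(\D_1^\infty)$ by the uniform integrability of the integrands.
They proved that both are algebras, complete in the metric $\|F-G\|_0$, and that $N_*(\D_1^\infty)$ is the closure of the polynomials.

Let $\mathcal C(\zeta)$ denote the least constant such that
$$\log(1+|F(\zeta)|)\le\mathcal C(\zeta)\|F\|_0,\quad F\in N(\D_1^\infty).$$
By \cite[Lemma 2.10]{GNZ}, $\mathcal C(\zeta)\le\prod_j\frac{1+|\zeta_j|}{1-|\zeta_j|}$ on $\D_1^\infty$.
Recently S{\o}vik \cite{Sov} proved that every Nevanlinna function extends holomorphically to $\D_2^\infty$; his paper also records an independent proof of this fact.
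He showed that on $\D_2^\infty$,
\begin{equation}\label{eq:sovik}
K(\zeta)\le\mathcal C(\zeta)\le K(\zeta)\exp\Big(2\sum_{\nu=1}^\infty\frac{\|\zeta\|_{2\nu}^\nu}{\nu}\Big),
\qquad K(\zeta)=\prod_j\frac1{1-|\zeta_j|^2}.
\end{equation}
Here $K(\zeta)$ is the norm of evaluation at $\zeta$ on the Hardy space $H^1(\T^\infty)$, see \cite{CG}.
The two bounds in (\ref{eq:sovik}) differ by a factor of at least $\exp(2\|\zeta\|_2)$.
Section 2 closes this gap. Theorem \ref{thm:eval} states that, with absolute constants,
$$\mathcal C(\zeta)\asymp(1+\|\zeta\|_2^2)K(\zeta)\quad\text{for every }\zeta\in\D_2^\infty.$$
S{\o}vik obtained this order on the curve $\zeta=(p_j^{-s})_j$, $\re s>\frac12$, where $p_j$ is the $j$-th prime.
On that curve $\sum_j|\zeta_j|^4$ is bounded, so only the linear part of $\sum_j\log(1-\bar\zeta_jw_j)$ has to be controlled.
At a general point the higher-order terms matter as much as the linear one, and we use a new multi-scale construction of Jensen measures.

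Section 3 deals with the dilations $F_r(z)=F(rz)$.
Weissler \cite{Wei} proved that $\|F_r\|_q\le\|F\|_p$ for holomorphic $F$ when $r\le\sqrt{p/q}$, and Bayart \cite{Bay} applied this to Hardy spaces of Dirichlet series.
Gaussian versions are known for holomorphic and for logarithmically subharmonic functions \cite{Jan,GKL}.
These results do not apply to $\log(1+|F|)$, which is only plurisubharmonic.
Theorem \ref{thm:dil} shows that, for $1\le p<q<\infty$, nonnegative plurisubharmonic functions satisfy $\|u_r\|_q\le C\|u\|_p$ with $C$ independent of the dimension if and only if $r<\sqrt{p/q}$.
Thus Weissler's range survives, except for its endpoint.
In particular, every dilate of a Nevanlinna function is a Smirnov function.

In Section 4 we turn to Dirichlet series $f(s)=\sum a_nn^{-s}$.
For $n=p_1^{\alpha_1}\cdots p_k^{\alpha_k}$ write $\zeta^{\alpha(n)}=\zeta_1^{\alpha_1}\cdots\zeta_k^{\alpha_k}$.
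The Bohr transform of $f$ is $\cB f=\sum a_n\zeta^{\alpha(n)}$.
Let $f_\sigma(s)=f(s+\sigma)$, and let $\sigma_u(f)$ be the abscissa of uniform convergence.
When $\sigma_u(f)<0$, set
$$\|f\|_0=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T\log(1+|f(it)|)\,dt.$$
Completing the Dirichlet polynomials in this metric gives the Smirnov--Dirichlet class $\cN_*$.
The class $\cN_u$ of Brevig and Perfekt \cite{BP} consists of the series with $\sigma_u(f)\le0$ and $\|f\|_0=\sup_{\sigma>0}\|f_\sigma\|_0<\infty$.
Its completion is the Nevanlinna--Dirichlet class $\cN$.
By \cite[Theorem 4.1]{GNZ}, $\cB$ embeds $\cN$ isometrically in $N(\D_1^\infty)$, and that paper leaves open whether the embedding is onto.
We prove in Theorem \ref{thm:range} that
$$\cN=\cN_u+\cN_*,$$
that $\cB\cN$ is nowhere dense in $N(\D_1^\infty)$, and that $\cN$ is not an algebra.
Theorem \ref{thm:iso} identifies the right class: $\cB$ is an isometric algebra isomorphism from
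$$\cN_+=\Big\{f:\ f_\sigma\in\cN_*\text{ for all }\sigma>0,\ \ \|f\|_0=\sup_{\sigma>0}\|f_\sigma\|_0<\infty\Big\}$$
onto $N(\D_1^\infty)$.

\section{Point evaluations on the Nevanlinna class}

In this section we determine the order of $\mathcal C(\zeta)$.
The first subsection reduces the problem to an inequality in finitely many variables, and the second proves that inequality.
Throughout the section, $C$ denotes absolute constants, and logarithms are principal branches.

\subsection{The sharp estimate}

Let $\PS_n$ be the set of nonnegative continuous functions on $\overline\D^n$ that are plurisubharmonic in $\D^n$.
If $u\in\PS_n$, and $\Psi:\overline\D\to\overline\D^n$ is continuous and holomorphic in $\D$, then $u\circ\Psi$ is subharmonic, being the uniform limit of $u(r\Psi)$ as $r\to1$.
We write
$$\mathrm P_a(w)=\frac{1-|a|^2}{|1-\bar aw|^2},\qquad\phi_a(z)=\frac{z+a}{1+\bar az},\qquad a\in\D,$$
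and recall that $\phi_a$ carries $m_1$ to $\mathrm P_a\,dm_1$.
Hence for $\zeta\in[0,1)^n$, the involution $\Phi_\zeta(z)=(\phi_{\zeta_j}(-z_j))_j$ satisfies
\begin{equation}\label{eq:mob}
\int_{\T^n}u\,dm_n=\frac1{K(\zeta)}\int_{\T^n}u(\Phi_\zeta(w))\prod_{j=1}^n|1-\zeta_jw_j|^{-2}\,dm_n(w),\quad u\in C(\T^n).
\end{equation}

For a function or a formal power series $F$, the Abschnitt $A_nF$ is obtained by putting $z_j=0$ for $j>n$.
A holomorphic function on $\D_1^\infty$ is determined by its Abschnitte, and we identify it with its Taylor series.
For such a function and $1\le p<\infty$, set $\|F\|_{0,p}=\sup_{0<r<1}\|\log(1+|F_{[r]}|)\|_p$, so that $\|F\|_{0,1}=\|F\|_0$. Then
\begin{equation}\label{eq:abs}
\|F\|_{0,p}^p=\sup_n\ \sup_{0\le r_1,\ldots,r_n<1}\int_{\T^n}\log^p\big(1+|(A_nF)(r_1w_1,\ldots,r_nw_n)|\big)\,dm_n(w).
\end{equation}
Indeed, these integrals increase with each $r_j$ by subharmonicity, and $(A_nF)_{[r]}\to F_{[r]}$ boundedly for fixed $r$.

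Put
$$\Lambda(\zeta)=(1+\|\zeta\|_2^2)\prod_j\frac1{1-|\zeta_j|^2}.$$
The main result of this section is the following.

\begin{thm}\label{thm:eval}
There is an absolute constant $C$ such that for every $\zeta\in\D_2^\infty$,
$$C^{-1}\Lambda(\zeta)\le\sup_{0\ne F\in N(\D_1^\infty)}\frac{\log(1+|F(\zeta)|)}{\|F\|_0}\le C\Lambda(\zeta),$$
where $F$ is extended holomorphically to $\D_2^\infty$.
The same bounds hold for the supremum over polynomials.
\end{thm}

The upper bound rests on the next proposition, which is proved in Subsection 2.2.

\begin{prop}\label{prop:psh}
For all $n$, all $u\in\PS_n$ and all $\zeta\in\D^n$,
$$u(\zeta)\le C\Lambda(\zeta)\int_{\T^n}u\,dm_n.$$
\end{prop}

We record a version of Hilbert's criterion, which is also needed in Section 4.
It includes the extension theorem of \cite{Sov}, and its proof is the usual normal family argument; compare \cite[Section 4.2]{GNZ} and \cite[Section 3]{Sov}.

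\begin{cor}\label{cor:hilbert}
Let $F$ be a formal power series such that each $A_nF$ converges in $\D^n$ and $L=\sup_n\|A_nF\|_0<\infty$.
Then $F$ is the Taylor series of a holomorphic function on $\D_2^\infty$ with $\|F\|_0=L$ and $\log(1+|F|)\le CL\Lambda$.
\end{cor}

\begin{proof}
Apply Proposition \ref{prop:psh} to $\log(1+|(A_nF)(tz)|)$ and let $t\to1$.
This gives $\log(1+|A_nF|)\le CL\Lambda$ on $\D_2^\infty$.
Since $\Lambda$ is locally bounded, the sequence $\{A_nF\}$ is locally uniformly bounded, and hence equicontinuous by Schwarz's lemma.
It is eventually constant at each finitely supported point, and these points are dense.
So it converges everywhere on $\D_2^\infty$, and the limit is holomorphic by Vitali's theorem on complex lines.
The limit has the Abschnitte $A_nF$, and (\ref{eq:abs}) gives $\|F\|_0=L$.
\end{proof}

Our examples, here and in Section 3, come from the Mittag-Leffler function
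$$\mathcal E(z)=\frac2{\sqrt\pi}\int_0^\infty e^{2tz-t^2}\,dt.$$
Let $\psi(z)=\re z^2$ in the sector $|\arg z|<\pi/4$, and $\psi(z)=0$ elsewhere.
We have $|\mathcal E(z)|\le1$ for $\re z\le0$, and $\mathcal E(z)+\mathcal E(-z)=2e^{z^2}$. Therefore
\begin{equation}\label{eq:ML}
\psi(z)\le\log(1+|\mathcal E(z)|)\le\psi(z)+\log4,\quad z\in\CC.
\end{equation}

\noindent\textbf{Proof of Theorem \ref{thm:eval}.}
The upper bound follows from (\ref{eq:abs}) and Corollary \ref{cor:hilbert}.
For the lower bound we follow the scheme of \cite[Lemmas 6 and 7]{Sov}, where the coordinates are at most $2^{-1/2}$.
By truncation and rotation we may take $\zeta\in[0,1)^n$.
Write $V=\|\zeta\|_2^2$, and regard $Y_j=\log(1-\zeta_jw_j)$ and $Y=\sum_jY_j$ as random variables on $\T^n$.

The Taylor series of $Y_j$ gives $\E Y_j=\E Y_j^2=0$ and $\zeta_j^2\le\E|Y_j|^2\le2\zeta_j^2$.
By the Hausdorff--Young inequality, $\E|Y_j|^3\le C\zeta_j^3$.
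So there is an absolute $t_0>0$ such that for complex $t$ with $|t|\le t_0$,
$$\big|\E e^{i\re(\bar tY_j)}\big|\le1-\tfrac14|t|^2\zeta_j^2+C|t|^3\zeta_j^3\le e^{-|t|^2\zeta_j^2/8}.$$
Majorize the indicator of a unit square by a multiple of a product of two Fej\'er kernels with spectrum in $\{|t|\le t_0\}$.
Fourier inversion shows that $Y$ lies in any given unit square with probability at most
$$C\int_{|t|\le t_0}e^{-|t|^2V/8}\,dA(t)\le\frac C{1+V},$$
where $dA$ is area measure.
The suprema of $\psi(1+z)e^{-2\re z}$ over the squares of the integer grid have a finite sum. Hence
$$\E\big[\psi(1+Y)e^{-2\re Y}\big]\le\frac C{1+V}.$$

Now let $X(z)=\sum_j[\log(1-\zeta_j^2)-\log(1-\zeta_jz_j)]$, so that $X(\zeta)=0$ and $X\circ\Phi_\zeta=Y$.
Put $F=\mathcal E(\sqrt{\Lambda(\zeta)}\,(1+X))$.
By (\ref{eq:ML}) and (\ref{eq:mob}),
$$\log(1+|F(\zeta)|)\ge\Lambda(\zeta),\qquad
\|F\|_0\le\log4+\frac{\Lambda(\zeta)}{K(\zeta)}\E\big[\psi(1+Y)e^{-2\re Y}\big]\le C.$$
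Since $F$ is holomorphic near $\overline\D^n$, it is a uniform limit of polynomials there. This completes the proof. $\hfill\square$

\subsection{Proof of Proposition \ref{prop:psh}}

In view of (\ref{eq:mob}), we look for a Jensen measure for the origin whose density is $O(1+\|\zeta\|_2^2)$, and on whose support $\prod_j|1-\zeta_jw_j|$ is bounded.
As in \cite{Sov}, the starting point is that any measure invariant under $x\mapsto\lambda x$, $\lambda\in\T$, is a mixture of circles bounding analytic disks.
We iterate this observation to form an analytic martingale; see \cite{BS} for the relation between such martingales and Jensen measures.
The coordinates are sent to the circle block by block, while those still inside the disk are shifted to keep the product almost constant.
The bound on the density appears after averaging over a random choice of the blocks.

Two lemmas are needed. The first controls a single block. Set $\Delta=\{b\in\CC:|b|\le\frac1{10}\}$.

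\begin{lem}\label{lem:block}
There is an absolute constant $C_1\ge1$ with the following property.
Let $W\ge1$, $b\in\Delta$, and $\zeta\in[0,1)^d$ with $\sum_j\zeta_j^2\le2W$.
Put $a_j=b\zeta_j$ and $\eta_j=\zeta_j(1-\zeta_j^2W^{-2})$.
For $x\in\overline\D^d$, write $z_j=\phi_{a_j}(x_j)$ and
$$X_0(x)=\sum_j\big[\log(1-\eta_jz_j)-\log(1-\eta_ja_j)\big],\qquad
X_i(x)=\sum_j\zeta_j^i(z_j^i-a_j^i)\quad(i=1,2).$$
Then $X^*(x)=\max_{0\le i\le2}\max_{|\lambda|\le1}|X_i(\lambda x)|$ satisfies $\int_{\T^d}X^*\,dm_d\le C_1\sqrt W$.
\end{lem}

\begin{proof}
Expectations are taken with respect to $m_d$.
We first claim that for $y\in\D^d$,
\begin{equation}\label{eq:sup}
\E\max_{|\lambda|\le1}\Big|\sum_j\log(1-\lambda y_jx_j)\Big|\le C\|y\|_2+C\|y\|_2^{1/2}\log\frac2{1-\|y\|_\infty}.
\end{equation}
We use dyadic blocks of frequencies, as is customary for random Fourier series \cite{Kah}.
For $N=1,2,4,\ldots$, let $h_j(z)=\sum_{N\le m<2N}(y_jz)^m/m$ and $\Xi_N(\lambda)=\sum_jh_j(\lambda x_j)$.
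On $\T$ we have $|h_j|\le1$ and $\|h_j\|_2^2\le|y_j|^{2N}/N$, and both $h_j$ and $h_j^2$ have mean zero.
Put $\omega_N=\sum_j|y_j|^{2N}$.
The polynomial $\Xi_N^2$ has at most $2N$ terms, so the Cauchy--Schwarz inequality and independence give
$$\E\max_{|\lambda|\le1}|\Xi_N|^4\le2N\,\E\int_\T|\Xi_N|^4\,dm_1\le2N\Big(\frac{2\omega_N^2}{N^2}+\frac{\omega_N}N\Big).$$
It follows that
$$\E\max_{|\lambda|\le1}|\Xi_N|\le C\|y\|_2N^{-1/4}+C\|y\|_2^{1/2}\|y\|_\infty^{(N-1)/2}.$$
Summing over $N$ proves (\ref{eq:sup}).

With $y_j=(\eta_j-\bar a_j)/(1-\eta_ja_j)$, a computation gives
$$X_0(x)=\sum_j\log(1-y_jx_j)-\sum_j\log(1+\bar a_jx_j).$$
Here $|y_j|\le2\zeta_j$. Moreover, $1-\eta_j\ge W^{-2}(1-\zeta_j+\zeta_j^3)\ge\frac12W^{-2}$, and so
$$1-|y_j|^2=\frac{(1-\eta_j^2)(1-|a_j|^2)}{|1-\eta_ja_j|^2}\ge\frac1{4W^2}.$$
Two applications of (\ref{eq:sup}) yield
$$\E\max_{|\lambda|\le1}|X_0(\lambda x)|\le C\sqrt W+CW^{1/4}\log(16W^2)\le C\sqrt W.$$

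Finally, $|\phi_{a_j}|\le3$ on the disk of radius $2$, so the $m$-th Taylor coefficients of $\phi_{a_j}$ and $\phi_{a_j}^2$ have modulus at most $9\cdot2^{-m}$.
By orthogonality, for $i=1,2$ the coefficient of $\lambda^m$ in $X_i(\lambda x)$ has $L^2$-norm at most $9\cdot2^{-m}\sqrt{2W}$.
Summing over $m$ finishes the proof.
\end{proof}

By a \emph{random chain} we mean sets $\{1,\ldots,n\}=S_0\supset S_1\supset\cdots\supset S_M$, where $S_{k+1}$ retains each element of $S_k$ independently with probability $\frac12$.
Its blocks are $B_k=S_k\setminus S_{k+1}$ for $0\le k\le M$, with $S_{M+1}=\emptyset$.
The second lemma performs the averaging over chains.

\begin{lem}\label{lem:average}
Fix $y\in\overline\D^n$. For $S\subset\{1,\ldots,n\}$ and $c\in\Delta$, put
$$\pi_S(c)=\prod_{j\in S}\big(1+2\re(\bar cy_j)\big),\qquad I(S)=\int_\Delta\pi_S\,dA.$$
If each $b_k\in\Delta$ is a function of $S_0,\ldots,S_k$, then
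$$\E\Big[I(S_M)\prod_{k<M}\pi_{B_k}(b_k)\Big]\le4^MI(S_0).$$
\end{lem}

\begin{proof}
Each factor of $\pi_S$ is positive and affine on $\Delta$. Hence for $k<M$,
$$\E\big[\pi_{B_k}(b_k)\pi_{S_{k+1}}(c)\,\big|\,S_0,\ldots,S_k\big]=\pi_{S_k}\Big(\frac{b_k+c}2\Big).$$
The map $c\mapsto(b_k+c)/2$ sends $\Delta$ into itself and has Jacobian $\frac14$.
Integrating in $c$, we see that the conditional expectation of $\pi_{B_k}(b_k)I(S_{k+1})$ is at most $4I(S_k)$.
Apply this for $k=M-1,\ldots,0$ in turn.
\end{proof}

\noindent\textbf{Proof of Proposition \ref{prop:psh}.}
Fix the absolute constants $\tau=60C_1$ and $R=(800\tau)^3$.
After a rotation, $\zeta\in[0,1)^n$.
We may also assume that $V=\|\zeta\|_2^2\ge R$.
Indeed, we can append $\lceil4R\rceil$ coordinates equal to $\frac12$ on which $u$ does not depend, and this changes $\Lambda(\zeta)$ by a bounded factor.
By (\ref{eq:mob}), it is enough to show that $v=u\circ\Phi_\zeta\in\PS_n$ satisfies
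\begin{equation}\label{eq:goal}
v(0)\le CV\int_{\T^n}v(w)\prod_j|1-\zeta_jw_j|^{-2}\,dm_n(w).
\end{equation}

Choose $M\ge0$ with $R\le2^{-M}V<2R$. For $0\le k\le M$, set
$$V_k=2^{-k}V,\qquad\tau_k=\tau\,2^{\min\{k,M-k\}/10},\qquad\beta_k=30\tau_kV_k^{-1/2}.$$
Since $\tau_k\le\tau V_k^{1/10}$, we have $\beta_k\le30\tau V_k^{-2/5}\le\frac1{10}$.
Also $\beta_{k+1}\ge2^{2/5}\beta_k\ge1.3\,\beta_k$.
Summing geometric series gives
\begin{equation}\label{eq:sums}
\sum_k\frac4{V_k}\le\frac12,\qquad\sum_k\frac{C_1}{\tau_k}\le\frac12,\qquad\sum_k\beta_k^3V_k\le C,\qquad
\sum_k3\beta_kV_k\le400\tau\sqrt V\le\frac V2.
\end{equation}

Take a random chain $\mathcal S=(S_0,\ldots,S_M)$, and write $V(S)=\sum_{j\in S}\zeta_j^2$.
Call $\mathcal S$ \emph{regular} if
\begin{equation}\label{eq:reg}
\tfrac12V_k\le V(S_k)\le2V_k
\end{equation}
for all $k\le M$.
The variable $V(S_k)$ has mean $V_k$ and variance at most $V_k$.
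By Chebyshev's inequality and (\ref{eq:sums}), $\mathcal S$ is regular with probability at least $\frac12$.

\vskip2mm
\emph{Step 1: a Jensen measure for each regular chain.}
Fix a regular chain. We construct random points $z^{(0)}=0,z^{(1)},\ldots,z^{(M+1)}=w$ of the form
$$z_j^{(k)}=w_j\in\T\quad(j\notin S_k),\qquad z_j^{(k)}=b_k\zeta_j\quad(j\in S_k),$$
where $b_0=0$ and $|b_k|\le\beta_k$ for $k\le M$.

Suppose that $z^{(k)}$ is given.
Apply Lemma \ref{lem:block} to the coordinates in $B_k$, with $W=V_k$ and $b=b_k$.
This defines $a_j$ and $\eta_j$ for $j\in B_k$, and functions which we denote by $X_{k,0},X_{k,1},X_{k,2},X_k^*$.
The set
$$E_k=\big\{x\in\T^{B_k}:X_k^*(x)\le\tau_k\sqrt{V_k}\big\}$$
is invariant under multiplication by $\lambda\in\T$, and has Haar measure at least $1-C_1/\tau_k$.

Put $\Gamma_l(b)=-\sum_{j\in S_l}\log(1-\zeta_j^2b)$ for $b\in\D$.
If $k<M$, then $\re\Gamma_{k+1}'\ge\frac12V(S_{k+1})\ge V_k/8$ on $\D$, and so
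$$|\Gamma_{k+1}(b)-\Gamma_{k+1}(b')|\ge\tfrac18V_k|b-b'|,\quad b,b'\in\D.$$
Thus $\Gamma_{k+1}$ is univalent.
By Rouch\'e's theorem, the image of $\{|b-b_k|<0.3\,\beta_k\}$ contains the open disk of radius $\frac98\tau_k\sqrt{V_k}$ about $\Gamma_{k+1}(b_k)$.
Hence for $x\in E_k$ the equation
\begin{equation}\label{eq:comp}
\Gamma_{k+1}(b_x(\lambda))=\Gamma_{k+1}(b_k)+X_{k,0}(\lambda x)
\end{equation}
defines a holomorphic function $b_x$ near $\overline\D$, with $b_x(0)=b_k$ and $|b_x|\le1.3\,\beta_k\le\beta_{k+1}$ on $\overline\D$.

For $k\le M$ and $x\in E_k$, let $\Psi_x(\lambda)\in\overline\D^n$ be the point with coordinates
$$w_j\quad(j\notin S_k),\qquad\phi_{a_j}(\lambda x_j)\quad(j\in B_k),\qquad b_x(\lambda)\zeta_j\quad(j\in S_{k+1}).$$
The last group is absent when $k=M$.
Choose $x^{(k)}$ uniformly from $E_k$, and set $z^{(k+1)}=\Psi_{x^{(k)}}(1)$.
For $k<M$, this means $b_{k+1}=b_{x^{(k)}}(1)$.

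Each $\Psi_x$ is an analytic disk with center $z^{(k)}$, and $\Psi_x(\lambda)=\Psi_{\lambda x}(1)$ for $\lambda\in\T$.
The submean inequality and the invariance of $E_k$ show that $v(z^{(k)})$ is at most the conditional expectation of $v(z^{(k+1)})$.
The conditional law of $(w_j)_{j\in B_k}$ is the product Poisson measure at $(a_j)_{j\in B_k}$, restricted to the image of $E_k$ and normalized.
Since $\prod_k(1-C_1/\tau_k)\ge\frac12$, the point $w$ has a density $D_{\mathcal S}$ satisfying
\begin{equation}\label{eq:jensen}
v(0)\le\int_{\T^n}vD_{\mathcal S}\,dm_n,\qquad
D_{\mathcal S}(w)\le2\prod_{k=0}^M\prod_{j\in B_k}\mathrm P_{b_k\zeta_j}(w_j).
\end{equation}
Here the $x^{(k)}$ and $b_k$ are recovered recursively from $w$, and $D_{\mathcal S}(w)=0$ unless $x^{(k)}\in E_k$ at every stage.

For fixed $w$, the computation of $b_k$ uses only $S_0,\ldots,S_k$.
We define $b_k$ for all $w$ and all chains by setting $b_k=0$ if (\ref{eq:reg}) fails at some index at most $k$, or if $x^{(l)}\notin E_l$ for some $l<k$.
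Then, for each fixed $w$, $b_k\in\Delta$ is a function of $S_0,\ldots,S_k$.

\vskip2mm
\emph{Step 2: the support.}
Let $\mathcal S$ be regular and $D_{\mathcal S}(w)>0$.
By the definition of $X_{k,0}$,
$$\sum_{j\in B_k}\log(1-\eta_jw_j)=X_{k,0}(x^{(k)})+\Gamma_{k+1}(b_k)-\Gamma_k(b_k)+\varepsilon_k,$$
where $\varepsilon_k=\sum_{j\in B_k}[\log(1-\eta_ja_j)-\log(1-\zeta_ja_j)]$.
Note that $|\varepsilon_k|\le\sum_{j\in B_k}(\zeta_j-\eta_j)\le2/V_k$.
By (\ref{eq:comp}), for $k<M$ the right side equals $\Gamma_{k+1}(b_{k+1})-\Gamma_k(b_k)+\varepsilon_k$.
Since $\Gamma_0(0)=0$ and $\Gamma_{M+1}=0$, the sum over $k$ telescopes, and
$$\Big|\sum_{j=1}^n\log(1-\eta_jw_j)\Big|\le|X_{M,0}(x^{(M)})|+1\le\tau\sqrt{2R}+1.$$
For $j\in B_k$ we have $\eta_j=\rho_j\zeta_j$ with $\rho_j=1-\zeta_j^2V_k^{-2}$, and $\prod_j\rho_j\ge\frac12$ by (\ref{eq:sums}).
The identity $|1-\rho z|^2-\rho|1-z|^2=(1-\rho)(1-\rho|z|^2)$ now gives
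\begin{equation}\label{eq:supp1}
\prod_j|1-\zeta_jw_j|^2\le2\exp(2\tau\sqrt{2R}+2).
\end{equation}
Next, the bounds on $X_{k,1}$ and $X_{k,2}$ give
\begin{equation}\label{eq:power}
\Big|\sum_{j\in B_k}(\zeta_jw_j)^i\Big|\le\tau_k\sqrt{V_k}+2\beta_kV_k\le3\beta_kV_k,\quad i=1,2.
\end{equation}
Summing over $k$, we obtain
\begin{equation}\label{eq:supp2}
\Big|\sum_{j=1}^n(\zeta_jw_j)^i\Big|\le400\tau\sqrt V\le\frac V2,\quad i=1,2.
\end{equation}
Let $\Omega$ be the set of $w\in\T^n$ satisfying (\ref{eq:supp1}) and (\ref{eq:supp2}).
It does not depend on the chain, and $D_{\mathcal S}$ vanishes outside $\Omega$.

\vskip2mm
\emph{Step 3: the averaged density.}
Fix $w\in\Omega$, and use the notation of Lemma \ref{lem:average} with $y_j=\zeta_jw_j$.
We shall use the elementary estimates
\begin{equation}\label{eq:log1}
\log\frac{1-|t|^2}{|1-t|^2}\le\log(1+2\re t)+2\re t^2+C|t|^3,\quad t\in\Delta,
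\end{equation}
\begin{equation}\label{eq:log2}
s-s^2\le\log(1+s)\le s-\tfrac14s^2,\quad-\tfrac15\le s\le\tfrac15.
\end{equation}
Suppose that $\mathcal S$ is regular and $D_{\mathcal S}(w)>0$.
Taking $t=\bar b_ky_j$ in (\ref{eq:log1}) and using (\ref{eq:power}) with $i=2$, we get
$$\prod_{j\in B_k}\mathrm P_{b_k\zeta_j}(w_j)\le\exp(C\beta_k^3V_k)\,\pi_{B_k}(b_k).$$
The last block $B_M=S_M$ has $V(S_M)\le4R$.
So (\ref{eq:power}) with $i=1$ and (\ref{eq:log2}) give $C^{-1}\le\pi_{S_M}\le C$ on $\Delta$, and thus $\pi_{B_M}(b_M)\le CI(S_M)$.
Together with (\ref{eq:jensen}) and (\ref{eq:sums}), this yields
$$D_{\mathcal S}(w)\le C\,I(S_M)\prod_{k<M}\pi_{B_k}(b_k).$$
Set $D_{\mathcal S}=0$ for chains that are not regular.
The last inequality then holds for every chain, and Lemma \ref{lem:average} shows that the average over chains satisfies
$$\E D_{\mathcal S}(w)\le C4^MI(S_0)\le CV^2I(S_0).$$
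By (\ref{eq:log2}) and (\ref{eq:supp2}), for $c\in\Delta$,
$$\log\pi_{S_0}(c)\le2\re\Big(\bar c\sum_jy_j\Big)-\frac12|c|^2V-\frac12\re\Big(\bar c^{\,2}\sum_jy_j^2\Big)
\le800\tau|c|\sqrt V-\frac14|c|^2V.$$
Therefore $I(S_0)\le C/V$, and $\E D_{\mathcal S}\le CV$ on $\Omega$.
Averaging (\ref{eq:jensen}) over the regular chains gives
$$\tfrac12v(0)\le\int_\Omega v\,\E D_{\mathcal S}\,dm_n\le CV\int_\Omega v\,dm_n.$$
By (\ref{eq:supp1}), this implies (\ref{eq:goal}). $\hfill\square$

\section{Dilations of Nevanlinna functions}

This section determines how much integrability is gained by the dilation $u_r(z)=u(rz)$.
Unlike $F_{[r]}$, the dilate $F_r$ of a function in infinitely many variables need not be bounded.
For $1\le p<\infty$, let $N^p(\D_1^\infty)$ be the Privalov class, which consists of the holomorphic functions on $\D_1^\infty$ with $\|F\|_{0,p}<\infty$.
Then $N^1(\D_1^\infty)=N(\D_1^\infty)$.
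For $p>1$ we have $N^p(\D_1^\infty)\subset N_*(\D_1^\infty)$, since bounded subsets of $L^p$ are uniformly integrable.

\begin{thm}\label{thm:dil}
Let $1\le p<q<\infty$ and $0<r<1$. The following are equivalent:

(1) $r<\sqrt{p/q}$.

(2) There is a constant $C=C(p,q,r)$ such that $\|u_r\|_{L^q(\T^n)}\le C\|u\|_{L^p(\T^n)}$ for all $n$ and all $u\in\PS_n$.

(3) $F_r\in N^q(\D_1^\infty)$ for every $F\in N^p(\D_1^\infty)$.

\noindent If (1) fails, then (3) fails for some $F$ in the Smirnov class.
\end{thm}

Two known results enter the proof.
The first is Weissler's theorem \cite{Wei}: if $1<a\le b<\infty$ and $\rho^2\le(a-1)/(b-1)$, then convolution with the Poisson kernel $\mathrm P_\rho$ is a contraction from $L^a(\T)$ to $L^b(\T)$.
By Minkowski's integral inequality, the same holds for the product kernel on $\T^n$.
The second concerns a balanced pseudoconvex domain $\Omega\subset\CC^n$.
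Its Minkowski functional $h(z)=\inf\{t>0:z/t\in\Omega\}$ satisfies $\Omega=\{h<1\}$, and $\log h$ is plurisubharmonic on $\CC^n$, see \cite[Section 2.2]{JP}.

The main step is the following estimate for level sets.

\begin{lem}\label{lem:level}
Let $s>1$ and $1<\kappa<s^2$.
Suppose that $X$ is plurisubharmonic on $\CC^n$ and $X(tz)=X(z)+\log t$ for $t>0$. Then
$$m_n\{X\ge\log s\}\le C(s,\kappa)\,\big(m_n\{X>0\}\big)^\kappa.$$
\end{lem}

\begin{proof}
Choose $\delta$ with $\kappa<e^{2\delta}<s^2$, and then $a>1$ so large that $e^{-2\delta}\le(a-1)/(\kappa a-1)$.
The function $X^+=\max\{X,0\}$ is plurisubharmonic and locally bounded, so in $\D^n$ it is majorized by its Poisson integral.
Since $X^+(e^{-\delta}w)=(X(w)-\delta)^+$, Weissler's theorem gives
\begin{equation}\label{eq:wei}
\|(X-\delta)^+\|_{\kappa a}\le\|X^+\|_a<\infty.
\end{equation}
Write $\mu=m_n\{X>0\}$ and $\theta=\frac1a-\frac1{\kappa a}$.
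If $\mu^\theta>\frac12$, the assertion holds with the constant $2^{\kappa/\theta}$. So assume that $\mu^\theta\le\frac12$.
By H\"older's inequality and (\ref{eq:wei}),
$$\|X^+\|_a\le\|(X-\delta)^+\|_a+\delta\mu^{1/a}\le\mu^\theta\|X^+\|_a+\delta\mu^{1/a}.$$
Hence $\|X^+\|_a\le2\delta\mu^{1/a}$.
Using (\ref{eq:wei}) again, with Chebyshev's inequality, we obtain
$$m_n\{X\ge\log s\}\le\Big(\frac{2\delta}{\log s-\delta}\Big)^{\kappa a}\mu^\kappa,$$
as required.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:dil}.}
$(1)\Rightarrow(2)$:
Choose $\rho\in(r,1)$ and $\kappa$ with $q/p<\kappa<(\rho/r)^2$.
We may assume that $\|u\|_p=1$, so that $u(0)\le1$.
The function $U(z)=\max_{|\lambda|\le1}u(\lambda z)$ belongs to $\PS_n$.
Since $\lambda\mapsto u(\lambda w)^p$ is subharmonic,
$$U(\rho w)^p\le\frac{1+\rho}{1-\rho}\int_\T u(\lambda w)^p\,dm_1(\lambda),\quad w\in\T^n,$$
and hence $\|U_\rho\|_p^p\le\frac{1+\rho}{1-\rho}$.

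For $t>1$, the set $\{z\in\D^n:U(z)<t\}$ is a balanced pseudoconvex domain.
Let $h$ be its Minkowski functional, and put $X(z)=\log h(\rho z)$.
On $\T^n$, the inequality $u_r\ge t$ implies $X\ge\log(\rho/r)$, while $X>0$ implies $U_\rho\ge t$.
By Lemma \ref{lem:level},
$$m_n\{u_r\ge t\}\le C\big(m_n\{U_\rho\ge t\}\big)^\kappa\le C't^{-p\kappa},$$
with constants depending only on $p,q,r$.
As $p\kappa>q$, integration in $t$ gives (2).

$(2)\Rightarrow(3)$:
Apply (2) to $\log(1+|(A_nF)(tz)|)$ for $0<t<1$, and use (\ref{eq:abs}).

$(3)\Rightarrow(1)$:
Suppose that $qr^2\ge p$.
Let $Z$ be a complex Gaussian variable with density $\pi^{-1}e^{-|z|^2}$.
The substitution $Z=b+z/b$ shows that, as $b\to+\infty$,
$$\E\,\psi(Z-b)^p=\frac{e^{-b^2}}{\pi b^{2p+2}}\int_\CC\psi(z)^pe^{-2\re z-|z|^2/b^2}\,dA(z)\sim c_p\frac{e^{-b^2}}{b^{2p+2}},$$
where $0<c_p<\infty$.
Since $\psi(rZ-b)=r^2\psi(Z-b/r)$, there is a constant $c>0$ such that
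$$\frac{\|\psi(rZ-b)\|_q}{\|\psi(Z-b)\|_p}\sim c\,b^{\frac2p-\frac2q}\exp\Big(\frac{b^2}p-\frac{b^2}{qr^2}\Big)\longrightarrow\infty.$$
On $\T^n$, the linear form $L=n^{-1/2}(z_1+\cdots+z_n)$ tends to $Z$ in distribution as $n\to\infty$, and each of its moments stays bounded.
So for every $k\ge1$ we can choose $b>0$, $n$ and $T>0$ with
$$\|\psi(T(L-b))\|_p=2^{-k},\qquad\|\psi(T(rL-b))\|_q\ge2k.$$
Put $G_k=2^{-k}\mathcal E(T(L-b))$, and note that $|G_k(0)|\le2^{-k}$. By (\ref{eq:ML}),
$$\psi(T(L-b))-k\le\log(1+|G_k|)\le\psi(T(L-b))+2^{2-k}.$$
Hence $\|G_k\|_{0,p}\le5\cdot2^{-k}$ and $\|(G_k)_r\|_{0,q}\ge k$.

Let the $G_k$ depend on disjoint groups of variables.
Then $F=\sum_kG_k$ converges in $N_*(\D_1^\infty)$, and $\|F\|_{0,p}\le5$.
Setting all variables outside the $k$-th group equal to zero turns $F_r$ into $(G_k)_r$ plus a constant of modulus at most $1$.
By (\ref{eq:abs}), $\|F_r\|_{0,q}\ge k-\log2$ for every $k$. Thus (3) fails. $\hfill\square$

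\vskip2mm

The next corollary is the form in which the theorem is used for Dirichlet series.

\begin{cor}\label{cor:shift}
Let $F\in N(\D_1^\infty)$ and $\sigma>0$.
Then $F(p_1^{-\sigma}z_1,p_2^{-\sigma}z_2,\ldots)$ belongs to $N^q(\D_1^\infty)$ for every $1<q<\infty$.
In particular, it belongs to $N_*(\D_1^\infty)$.
\end{cor}

\begin{proof}
Fix $0<r<q^{-1/2}$, and choose $J$ such that $p_j^{-\sigma}\le r$ for $j>J$.
For $n>J$ and $u\in\PS_n$, let $\tilde u\in\PS_{n-J}$ be the integral of $u$ over $\T^J$ in the first $J$ variables.
We use the Poisson inequality in these variables, the monotonicity of means in the others, and then Theorem \ref{thm:dil}. This gives
$$\|u(p_1^{-\sigma}w_1,\ldots,p_n^{-\sigma}w_n)\|_q\le\prod_{j\le J}\frac{1+p_j^{-\sigma}}{1-p_j^{-\sigma}}\,\|\tilde u_r\|_q\le C(q,\sigma)\|u\|_1.$$
Take $u(z)=\log(1+|(A_nF)(tz)|)$ for $0<t<1$, and apply (\ref{eq:abs}).
\end{proof}

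\section{Dirichlet series and the range of the Bohr transform}

We now apply the preceding sections to Dirichlet series.
The first subsection establishes the correspondence with the whole Nevanlinna class and states our description of $\cN$.
The second proves that description.

By \cite[Theorem 2.27 and Section 4.1]{GNZ}, $\cB$ maps $\cN_*$ isometrically onto $N_*(\D_1^\infty)$, and $\cN$ isometrically onto the closure of $\cB\cN_u$ in $N(\D_1^\infty)$.
Through Taylor coefficients, we regard the elements of these completions as Dirichlet series.

Write $\CC_\sigma=\{\re s>\sigma\}$.
Let $\mathcal H^\infty$ be the Banach algebra of Dirichlet series that converge to a bounded function on $\CC_0$.
We need two classical facts, see \cite{HLS} and \cite[Chapters 1--3]{DGMS}.
First, $f\in\mathcal H^\infty$ if and only if the Abschnitte $A_n\cB f$ converge on $\D^n$ and are uniformly bounded.
Second, by Bohr's theorem, $\sigma_u(f)=\inf\{\sigma:f_\sigma\in\mathcal H^\infty\}$.

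\subsection{The class $\cN_+$}

Recall that $f\in\cN_+$ means that $f_\sigma\in\cN_*$ for every $\sigma>0$ and $\|f\|_0=\sup_{\sigma>0}\|f_\sigma\|_0<\infty$.
The definition is modelled on the spaces $\mathcal H_p^+$ of Defant and P\'erez \cite{DP}.
The possibility of a wider Nevanlinna class defined through Abschnitte is noted in \cite[Section 2]{AM}, with reference to \cite{BP}.
By Corollary \ref{cor:hilbert} and the next theorem, the condition $\sup_n\|A_n\cB f\|_0<\infty$ also describes $\cN_+$.

\begin{thm}\label{thm:iso}
The Bohr transform is an isometric algebra isomorphism from $\cN_+$ onto $N(\D_1^\infty)$.
Every $f\in\cN_+$ satisfies $\sigma_u(f)\le\frac12$.
\end{thm}

\begin{proof}
Suppose that $f_\sigma\in\cN_*$ for all $\sigma>0$.
We have
$$(A_n\cB f_\sigma)(z)=(A_n\cB f)(p_1^{-\sigma}z_1,\ldots,p_n^{-\sigma}z_n).$$
Since $\sigma$ is arbitrary, $A_n\cB f$ converges in $\D^n$.
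By (\ref{eq:abs}),
\begin{equation}\label{eq:norms}
\sup_n\|A_n\cB f\|_0=\sup_n\sup_{\sigma>0}\|A_n\cB f_\sigma\|_0=\sup_{\sigma>0}\|f_\sigma\|_0.
\end{equation}
If $f\in\cN_+$, Corollary \ref{cor:hilbert} therefore gives $\cB f\in N(\D_1^\infty)$ and $\|\cB f\|_0=\|f\|_0$.

Conversely, let $F\in N(\D_1^\infty)$, and let $f$ be the Dirichlet series with $\cB f=F$.
By Corollary \ref{cor:shift}, $f_\sigma\in\cN_*$ for every $\sigma>0$, and (\ref{eq:norms}) shows that $f\in\cN_+$.
Thus $\cB$ is onto. It is multiplicative because it is so on formal series.

Finally, for $\sigma>\frac12$ the function $\Lambda$ is bounded on $\{z:|z_j|\le p_j^{-\sigma}\text{ for all }j\}$.
By Theorem \ref{thm:eval}, $f_\sigma\in\mathcal H^\infty$.
\end{proof}

To locate $\cN$ inside $\cN_+$, we sort the series by their abscissas. For $0\le a\le\frac12$, put
$$\cN_u^a=\{f\in\cN_+:\sigma_u(f)\le a\},$$
and let $\cN^a$ be the closure of $\cN_u^a$ in $\cN_+$.
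If $\sigma_u(f)\le0$, then each $f_\sigma$ with $\sigma>0$ is a uniform limit of Dirichlet polynomials, and so lies in $\cN_*$.
Hence $\cN_u^0=\cN_u$ and $\cN^0=\cN$.
At the other end, $\cN^{1/2}=\cN_+$.

\begin{thm}\label{thm:range}
Let $0\le a<b\le\frac12$. Then:

(1) $\cN^a=\cN_u^a+\cN_*$.

(2) $\cN^a$ is nowhere dense in $\cN^b$.

(3) $\cN^a$ is not closed under multiplication.

\noindent In particular, the range of $\cB:\cN\to N(\D_1^\infty)$ is $\cB\cN_u+N_*(\D_1^\infty)$, and it is nowhere dense in $N(\D_1^\infty)$.
\end{thm}

The resulting picture, for $0<a<b<\frac12$, is
$$N_*(\D_1^\infty)\simeq\cN_*\subsetneq\cN\subsetneq\cN^a\subsetneq\cN^b\subsetneq\cN_+\simeq N(\D_1^\infty).$$
The strictness of the first inclusion is due to \cite[Example 4.3]{GNZ}.

\subsection{Proof of Theorem \ref{thm:range}}

We start with the example behind parts (2) and (3).
Fix $0<b\le\frac12$ and $c>0$.
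For $k\ge1$, let $M_k=\lfloor4^{bk}\rfloor$ and $J_k=\{2^k+1,\ldots,2^k+M_k\}$.
These sets are disjoint, since $M_k\le2^k$. Define
$$\varphi(z)=\exp\Big(c\,\frac{1+z}{1-z}\Big),\qquad
h(s)=\sum_{k=1}^\infty\frac c{k\sqrt{M_k}}\sum_{j\in J_k}p_j^{-s},\qquad f(s)=\varphi(2^{-s})h(s).$$
The function $\log|\varphi|$ is positive and harmonic, with value $c$ at the origin. Hence $\varphi(2^{-s})\in\cN_u$.
The coefficients of $h$ have $\ell^2$-norm at most $2c$, so $h\in\cN_*$.
Moreover, $h$ converges absolutely in $\CC_b$.
Since $\log(1+|\cB f|)\le\log|\varphi(z_1)|+|\cB h|$, we conclude that
\begin{equation}\label{eq:small}
f\in\cN_u^b,\qquad\|f\|_0\le3c.
\end{equation}

\begin{prop}\label{prop:far}
There is an absolute constant $C_0$ such that $\|f-g\|_0\ge c/C_0$ for every $g\in\cN_+$ with $\sigma_u(g)<b$.
\end{prop}

\begin{proof}
Let $e_1=(1,0,0,\ldots)$.
Let $\xi_k$ have the coordinates $\frac12M_k^{-1/2}$ on $J_k$ and $0$ elsewhere, so that $\|\xi_k\|_2=\frac12$.
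For $H\in N(\D_1^\infty)$, put
$$(T_kH)(z)=H(ze_1+\xi_k)-H(ze_1),\quad z\in\D.$$
At both of these points, $\Lambda$ is at most an absolute multiple of $(1-|z|)^{-1}$.
By Theorem \ref{thm:eval}, there is an absolute $C_0$ such that
\begin{equation}\label{eq:Tk}
\log(1+|(T_kH)(z)|)\le\frac{C_0\|H\|_0}{1-|z|}.
\end{equation}
Write $F=\cB f$ and $G=\cB g$. Then $T_kF=\frac c{2k}\varphi$.

We claim that $T_kG$ is small on a disk whose radius tends to $1$ at a definite rate.
Choose $\sigma>0$ with $\sigma_u(g)<\sigma<b$.
Then $|G|\le B$ for some constant $B$ at all finitely supported points with $|z_j|<p_j^{-\sigma}$ for every $j$.
Since $\frac12<2^{-\sigma}$, for $|z|\le\frac12$ the function $\lambda\mapsto G(ze_1+\lambda\xi_k)$ is bounded by $B$ in the disk of radius
$$R_k=2\sqrt{M_k}\,(p_{2^{k+1}})^{-\sigma}.$$
Because $p_j=O(j\log j)$ and $\sigma<b$, the radii $R_k$ grow exponentially.
By Schwarz's lemma, there is $\gamma>0$ such that for large $k$,
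$$|(T_kG)(z)|\le2B/R_k\le e^{-\gamma k},\quad|z|\le\tfrac12.$$
Put $\varepsilon=k^{-1/3}$ and $t=1-2\varepsilon$.
Apply Hadamard's three circles theorem with the radii $\frac12<t<1-\varepsilon$.
The weight of the inner circle is
$$\frac{\log\frac{1-\varepsilon}{1-2\varepsilon}}{\log(2-2\varepsilon)}\ge\varepsilon.$$
Using (\ref{eq:Tk}) on the outer circle, we get for large $k$,
$$\log|(T_kG)(t)|\le-\gamma k^{2/3}+C_0\|G\|_0k^{1/3}\le0.$$

Consequently $|(T_kF)(t)|\le1+|(T_k(F-G))(t)|$.
Applying (\ref{eq:Tk}) to $F-G$ gives
$$c\,\frac{1-\varepsilon}\varepsilon+\log\frac c{2k}\le\frac{C_0\|F-G\|_0}{2\varepsilon}.$$
Multiply by $\varepsilon$ and let $k\to\infty$.
We obtain $2c\le C_0\|F-G\|_0=C_0\|f-g\|_0$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:range}.}
(1) The set $\cN^a$ is a closed additive group that contains $\cN_u^a$, and hence all Dirichlet polynomials.
Therefore it contains $\cN_u^a+\cN_*$.

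Conversely, let $g\in\cN^a$.
Write $g=\sum_{k\ge1}g_k$ with $g_k\in\cN_u^a$ and $\sum_k\|g_k\|_0<\infty$.
On $\CC_{a+1/k}$ the function $g_k$ is a uniform limit of Dirichlet polynomials, so it is uniformly continuous there.
Choose $\sigma_k>0$ such that $h_k(s)=g_k(s+\sigma_k)$ satisfies
$$|g_k-h_k|\le2^{-k}\quad\text{on }\CC_{a+1/k}.$$
By the definition of $\cN_+$, we have $h_k\in\cN_*$ and $\|h_k\|_0\le\|g_k\|_0$.
So $\sum_kh_k$ converges to some $\tilde g\in\cN_*$, and $g-\tilde g=\sum_k(g_k-h_k)$ in $\cN_+$.

For each $\sigma>a$, the series $\sum_k(g_k-h_k)_\sigma$ also converges in $\mathcal H^\infty$.
Dirichlet coefficients are continuous on $\mathcal H^\infty$.
They are continuous on $\cN_+$ as well, by Theorem \ref{thm:eval} and Cauchy's formula.
Hence $(g-\tilde g)_\sigma\in\mathcal H^\infty$ for every $\sigma>a$, which means that $g-\tilde g\in\cN_u^a$.

(2) By (\ref{eq:small}) and Proposition \ref{prop:far}, $f\in\cN^b\setminus\cN^a$ and $\|f\|_0\le3c$.
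For every $g\in\cN^a$, the series $g+f$ therefore lies in $\cN^b\setminus\cN^a$, within distance $3c$ of $g$.
Since $c>0$ is arbitrary, the closed set $\cN^a$ has empty interior in $\cN^b$.

(3) Both $\varphi(2^{-s})\in\cN_u$ and $h\in\cN_*$ belong to $\cN^a$, while their product $f$ does not.

The last assertion is the case $a=0$, $b=\frac12$, combined with Theorem \ref{thm:iso}. $\hfill\square$

\end{document}
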